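# Best possible guarantees for algorithm-assisted decisions with multi-valued and time-varying treatments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superoptimal regime takes as input the treatment that a human intends to give. For a single binary treatment, it is identified from observational data whenever conventional value functions are. We show that this result fails for every other number of decisions and treatment options, and we determine what replaces it. From the same information, we construct a regime whose guaranteed value is the largest possible among all regimes that use natural treatment values. It performs at least as well as both the human and the conventional optimal regime, and it is exactly superoptimal under some law compatible with the data. The construction is an explicit backward induction. It allows any finite horizon, any finite treatment sets, general covariates and unrestricted unmeasured confounding. We treat bounded outcomes, unbounded outcomes under an overlap condition, and trials with staggered entry.

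## 1. Introduction

Optimal dynamic treatment regimes tailor decisions to recorded patient histories (Murphy, 2003; Robins, 2004). A clinician usually knows more than is recorded, so even a regime learned from a perfect trial can do worse than usual care. Stensrud, Laurendeau and Sarvet (2024), building on Bareinboim et al. (2015), addressed this problem by letting the regime depend on the clinician's intended treatment. The resulting superoptimal regime is at least as good as both the clinician and the conventional optimal regime. For one binary decision, they showed that it is identified from the observational law and the conventional value functions. They left time-varying and non-binary treatments open.

We solve both problems with the same kind of information: an observational law, and the value functions supplied by an ordinary sequentially randomized trial in which intentions are never recorded. The superoptimal regime is then no longer identified (Proposition 1). Our main result (Proposition 2) gives the sharp lower bound on its value, together with a single implementable regime that achieves this bound under every compatible law. In a two-stage example, the clinician and the conventional optimal regime each achieve 45% survival, while the new regime is guaranteed 80%.

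The closest work is that of Laurendeau et al. (2026), who study binary time-varying treatments. Their initiation regimes follow the human up to a stopping time and an algorithm afterwards. To identify the best such regime, they use modified experiments, such as trials with staggered entry, or further assumptions. Our main result needs neither. When staggered entry is available, we find the best guarantee for any set of entry times and any number of treatment options (Proposition 4). In particular, with binary treatments and entry at every time, we prove that their regime has the best possible guarantee. Other work on sequential use of intentions relies on online experiments (Zhang and Bareinboim, 2022) or proxy variables (Wang et al., 2022).

A second strand concerns decisions under partial identification, including the maximin criterion (Manski, 2000). Laurendeau et al. (2024) bound superoptimal values for a binary point treatment. Alvarez and Ferrando (2026) select dynamic regimes from an observational law under contemporaneous confounding, and Shahn (2026) studies bounds for oracle time-varying strategies. For point treatments, combined experimental and observational data also give sharp bounds on probabilities of causation (Tian and Pearl, 2000; Shu et al., 2025; Shu and Li, 2026). One of these bounds coincides with our guarantee for a single decision and a binary outcome; see Remark 1.

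## 2. Preliminaries

### 2.1 Potential outcomes and natural treatment values

Decisions are made at times $t=1,\dots,T$. Before decision $t$ we record a covariate $L_t$ in a standard Borel space. The treatment $A_t$ has $K_t\ge2$ possible values, so there are $N=K_1\cdots K_T$ treatment sequences. Larger outcomes $Y$ are better, and $Y\in[0,1]$ except in Section 4. We call $D=1-Y$ the loss.

Overbars denote sequences. A *full law* $P$ is any joint distribution of the potential covariates $L_t^{\bar a_{t-1}}$, the natural treatment values $A_t^{\bar a_{t-1}}$ (Richardson and Robins, 2013) and the potential outcomes $Y^{\bar a}$. No independence is assumed.

**Assumption 1 (Consistency).** $L_t=L_t^{\bar A_{t-1}}$, $A_t=A_t^{\bar A_{t-1}}$ and $Y=Y^{\bar A}$.

An individual *agrees* with $\bar a_t$ if $A_i^{\bar a_{i-1}}=a_i$ for all $i\le t$. By consistency, this is the event $\bar A_t=\bar a_t$.

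### 2.2 Treatment regimes

A history $x$ has the form $h=(l_1,a_1,\dots,a_{t-1},l_t)$ or $(h,a)$. A complete history, which ends with $a_T$, is denoted by $z$.

**Definition 1 (Regimes).** A regime assigns each treatment as a measurable function of the history of covariates and assigned treatments, the natural values up to and including the present one, and an independent randomizer. It *overrides* when the assigned and natural values differ. It is *conventional* if it ignores natural values.

Write $V_P(g)=\mathbb E_P(Y^g)$. The superoptimal value is $V_P^{\sup}=\sup_gV_P(g)$, and $g_{\mathrm{opt}}$ denotes an optimal conventional regime. Given all potential variables, the probability $r_g^{\bar a}$ that $g$ assigns $\bar a$ depends only on the covariates and natural values along $\bar a$. We have
$$\mathbb E_P(D^g)=\sum_{\bar a}\mathbb E_P\big(r_g^{\bar a}D^{\bar a}\big).\tag{1}$$

### 2.3 Data structure

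**Assumption 2 (Available information).** We know the law of $(\bar L,\bar A,Y)$ and, for each $\bar a$, the law of $\bar L^{\bar a}$ and the regression $\mathbb E(Y^{\bar a}\mid\bar L^{\bar a})$.

For $T=1$, this is the information used by Stensrud et al. (2024, Proposition 2). Let $\mathcal P$ be the set of full laws that reproduce it.

Let $p(\mathrm dl\mid h,a)$ be the interventional law of the next covariate. At each stage, let $\nu$ be the measure on histories built from the law of $L_1$, the kernels $p$, and counting measure on treatments. Statements about histories hold $\nu$-almost everywhere.

Let $\alpha(x)$ be the probability of agreeing with the treatments in $x$, given that the potential covariates along them are those in $x$. Put $\beta=1-\alpha$. At a complete history $z$ with components $(\bar l,\bar a)$, define
$$m(z)=\mathbb E(D^{\bar a}\mid\bar L^{\bar a}=\bar l),\qquad o(z)=\mathbb E\{D^{\bar a}I(\bar A=\bar a)\mid\bar L^{\bar a}=\bar l\},\qquad f=m-o.$$
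Thus $o$ and $f$ are the losses contributed by those who agree and those who disagree.

These functions are the same for all $P\in\mathcal P$. Indeed, $\alpha$ is the $\nu$-density of the factual history, and $o(z)=\alpha(z)\,\mathbb E(D\mid \bar L=\bar l,\bar A=\bar a)$. They satisfy
$$\alpha(l_1)=1,\qquad\alpha(h)=\sum_a\alpha(h,a),\qquad\alpha(h,a)=\int\alpha(h,a,l)\,p(\mathrm dl\mid h,a),\tag{2}$$
$$0\le o(z)\le\alpha(z),\qquad0\le f(z)\le\beta(z).\tag{3}$$

## 3. Maximin regimes and their properties

Effects conditional on a non-binary natural treatment are known not to be identified in general (Shpitser and Pearl, 2009; Forney et al., 2017). Our first proposition gives the exact worst-case cost of this failure, for every horizon.

**Proposition 1 (Limits of identification).** For any available information,
$$\inf_g\sup_{P\in\mathcal P}\{V_P^{\sup}-V_P(g)\}\le\frac{N-2}{N-1}.$$
For every $T$ and $K_1,\dots,K_T$, equality holds for some such information. Hence a superoptimal regime is always identified if and only if $N=2$.

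The proof is in Appendix D. For $N>2$, we therefore ask for the largest value that can be guaranteed.

### 3.1 An identified bound on the loss

A *budget* is a bounded measurable function $q(h,a)\ge0$. Put $Q(h)=\sum_aq(h,a)$. Starting from $q(l_1)=0$ and $d(l_1)=1$, define
$$d(h,a)=\{d(h)-Q(h)+q(h,a)\}^+,\qquad(q,d)(h,a,l)=(q,d)(h,a).\tag{4}$$
At history $h$ with natural value $b$, the regime $g_q$ acts as follows.

* If it has not yet overridden, it keeps $b$ with probability $d(h,b)/d(h)$. Otherwise it draws $a\ne b$ with probability proportional to $q(h,a)$.
* If it has already overridden, it draws $a$ with probability $q(h,a)/Q(h)$. Any choice is allowed when $Q(h)=0$.

Intentions are therefore needed only up to the first override.

**Lemma 1.** For every budget $q$ and every $P\in\mathcal P$,
$$\mathbb E_P(D^{g_q})\le B(q):=\int(qf+do)(z)\,\nu(\mathrm dz)+\sum_{t=1}^T\int\beta(h_t)\{q(h_t)-Q(h_t)\}^+\,\nu(\mathrm dh_t).$$

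*Proof.* We add a bookkeeping step that does not affect treatment. At $h$, an individual who has already been overridden is *written off* with probability $\{1-Q(h)/q(h)\}^+$, taken as zero if $q(h)=0$.

Condition on all potential variables. We claim that the probability of reaching $x$ without being written off equals $d(x)$ if the individual agrees with $x$, and is at most $q(x)$ otherwise. Consider the step from $h$ to $(h,a)$. If agreement continues, the claim is immediate. After an earlier disagreement, the probability is at most $\min\{q(h),Q(h)\}\,q(h,a)/Q(h)\le q(h,a)$. At a first disagreement, with natural value $b$, it is
$$\{d(h)-d(h,b)\}\frac{q(h,a)}{Q(h)-q(h,b)}\le q(h,a)$$
by (4). Here $0/0=0$. This proves the claim.

Since $D\ge0$, individuals who are never written off contribute at most the first term of $B(q)$. Being written off at $h$ requires an earlier disagreement, and then has probability at most $\{q(h)-Q(h)\}^+$. Since $D\le1$, these individuals contribute at most the second term. ∎

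### 3.2 The optimal budget

We attach to each history $x$ a number $w(x)$ and a sequence $c_1(x)\le c_2(x)\le\cdots$. The sequence is constant after its $N$th term. Denote its final value by $u(x)$ and its partial sums by $C_n(x)$, with $C_0=0$. Proceed backwards in time.

1. At a complete history, set $c=(f,m,m,\dots)$ and $w=o$.
2. At any other history $(h,a)$, average $c_i(h,a,l)$ and $w(h,a,l)$ over $p(\mathrm dl\mid h,a)$.
3. At $h$, let $e_i$ be the $i$th smallest term among all the sequences $c(h,a)$, counted with multiplicity. Put
$$S_k=e_1+\dots+e_k,\qquad W=\sum_aw(h,a),\qquad\rho(\gamma)=\inf_{k\ge2}\frac{S_k-\gamma}{k-1}.$$
With $\beta=\beta(h)$, set
$$\begin{aligned}c_1&=\min(e_1,\beta),\\ c_i&=\min\big[\max\{e_i,\rho(c_1)\},\ \rho(0),\ \beta+W\big]\quad(i\ge2),\\ w&=\min\{\rho(0),W\}.\end{aligned}\tag{5}$$

As usual in the greedy allocation of convex costs, $S_k$ is the minimum of $\sum_aC_{n_a}(h,a)$ over nonnegative integers with $\sum_an_a=k$. We call a minimizer an *optimal split* of $k$.

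Only three kinds of pairs $(q,d)$ will occur. Their *potentials* at $x$ are
$$\Phi_x(0,d)=d\,w(x),\qquad\Phi_x(d,d)=d\,u(x),\qquad\Phi_x\big(\lambda n,\lambda(n-1)\big)=\lambda C_n(x),$$
where $\lambda>0$ and $n\in\{1,\dots,N\}$.

**Definition 2 (Panel regime).** Construct a budget forwards in time. At $h$, with current pair $(q,d)$, consider the following moves.

* *Defer:* set $q(h,a)=0$ for all $a$.
* *Take over:* give budget $d$ to one treatment minimizing $u(h,a)$, and zero to the others.
* *Use a panel of size $k\in\{2,\dots,N\}$:* set $q(h,a)=d\,n_a/(k-1)$ for an optimal split of $k$.
* *Continue, allowed only if $d=0$:* give budget $q$ to one treatment minimizing $c_1(h,a)$, and zero to the others.

Breaking ties in a fixed order, choose the move with the smallest cost
$$\beta(h)\{q-Q(h)\}^++\sum_a\Phi_{h,a}\big(q(h,a),d(h,a)\big).\tag{6}$$
The *panel regime* $g^*$ is the regime $g_q$ for this budget.

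By (4), each move again produces pairs of the three kinds. For example, a panel gives $(\lambda n_a,\lambda(n_a-1)^+)$ with $\lambda=d/(k-1)$.

Before the first override, a panel has a simple meaning. The algorithm casts $k$ votes, $n_a$ of them for treatment $a$. It strikes out one vote for the human's proposal, if there is one, and draws one of the remaining votes at random.

**Proposition 2 (Main result).** Under Assumptions 1 and 2, let $V^*=1-\mathbb E\{w(L_1)\}$.

(i) $V_P(g^*)\ge V^*$ for every $P\in\mathcal P$.

(ii) There is a $P^*\in\mathcal P$ such that $V_{P^*}(g)\le V^*$ for every regime $g$.

Consequently $g^*$ is superoptimal under $P^*$, and
$$\max_g\inf_{P\in\mathcal P}V_P(g)=\min_{P\in\mathcal P}V_P^{\sup}=V^*.$$

The proof, in Appendix A, also applies conditionally on $L_1$. It needs no positivity assumption.

**Corollary 1 (Dominance).** Under every $P\in\mathcal P$, the panel regime is at least as good as any regime whose value is identified. In particular,
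$$V_P(g^*)\ge V^*\ge\max\{\mathbb E(Y),V_P(g_{\mathrm{opt}})\}.$$

*Proof.* An identified value can be computed under $P^*$, where it is at most $V^*$. ∎

**Corollary 2 (Point treatments).** Let $T=1$, and let $f_{(1)}\le\dots\le f_{(N)}$ be the ordered values of $f(l,a)$. Then
$$w(l)=\min\Big\{\mathbb E(D\mid L_1=l),\ \min_am(l,a),\ \min_{2\le k\le N}\frac{f_{(1)}+\dots+f_{(k)}}{k-1}\Big\}.\tag{7}$$
If $N=2$, then $g^*$ is superoptimal under every $P\in\mathcal P$.

*Proof.* Here $W=\mathbb E(D\mid L_1=l)$, $\lim_i e_i=\min_am(l,a)$ and $S_k\le f_{(1)}+\dots+f_{(k)}$. If $\rho(0)<\min_am(l,a)$, then by Lemma 2(ii) in Appendix A the infimum is attained at a $k$ with $e_k<\min_am(l,a)$. For this $k$, the terms $e_1,\dots,e_k$ are the $k$ smallest values of $f$. This gives (7).

For $N=2$, (7) equals $\sum_b\min\{o(l,b),f(l,1-b)\}$. The two entries are the losses from keeping and from reversing the natural value $b$, so their minima sum to the superoptimal loss. ∎

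Thus the identification result of Stensrud et al. (2024) is the case $N=2$.

**Remark 1 (Comparison with an oracle).** For binary $Y$, the law $P^*$ in Appendix A has $Y^{\bar a}=0$ for all $\bar a$ with probability $1-V^*$. Since $\max_{\bar a}Y^{\bar a}\ge Y^{g^*}$, it follows that $V^*$ is also the sharp lower bound on $\mathbb E(\max_{\bar a}Y^{\bar a})$. An oracle who knew every potential outcome could be guaranteed no more than $g^*$.

For $T=1$, (7) is accordingly the upper bound on the probability of a conjunction of potential outcomes derived by Shu et al. (2025, Theorem 2) and proved sharp by Shu and Li (2026). In that case our contribution is the regime that achieves it.

**Remark 2 (Estimated regimes).** Lemma 1 holds for any budget, including one computed from misspecified models. Because $qf+do=qm+(d-q)o$ and $\beta=1-\alpha$, the bound $B(q)$ is a sum of trial means and observational means. Suppose the randomization probabilities are known and bounded away from zero. Then Hoeffding's inequality, applied to held-out data, gives a finite-sample upper confidence limit for $B(q)-\mathbb E(D)$. Adopting $g_q$ only when this limit is negative controls the probability of adopting a regime worse than usual care.

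## 4. On unbounded outcomes

The panel regime exploits the range of $Y$. Suppose now that potential outcomes are only known to be integrable, and let $\mathcal P_{\mathbb R}$ be the corresponding set of compatible laws.

Label the treatments at time $t$ by the integers modulo $K_t$. The *contrarian regime* draws $\xi$ uniformly from the $N-1$ nonzero sequences, and adds $\xi_t$ to the natural value at time $t$. In (1), it has $r_g^{\bar a}=I(\bar A\ne\bar a)/(N-1)$. Its conditional value is therefore identified:
$$V_{\mathrm{con}}(L_1)=\frac{\sum_{\bar a}\mathbb E(Y^{\bar a}\mid L_1)-\mathbb E(Y\mid L_1)}{N-1}.$$
Let $g^\circ$ select, given $L_1$, the best of the human, $g_{\mathrm{opt}}$ and the contrarian regime. Its value is
$$V^\circ=\mathbb E\max\{\mathbb E(Y\mid L_1),\ \mathbb E(Y^{g_{\mathrm{opt}}}\mid L_1),\ V_{\mathrm{con}}(L_1)\}.$$

**Assumption 3 (Overlap).** $0<\alpha(x)<1$ at every history that contains a treatment.

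For $T=1$, this is ordinary positivity.

**Proposition 3 (Unbounded outcomes).** Under Assumptions 1–3,
$$\max_g\inf_{P\in\mathcal P_{\mathbb R}}V_P(g)=\min_{P\in\mathcal P_{\mathbb R}}V_P^{\sup}=V^\circ.$$

The proof is in Appendix B. Stensrud et al. (2024, Proposition 3) described the binary superoptimal regime as a choice among following the algorithm, following the human, and contradicting the human. With unbounded outcomes, this three-way choice remains maximin for every horizon and every number of treatments.

## 5. On experiments with staggered entry

Suppose that individuals can enter the trial at times $1=t_1<\dots<t_J\le T$, having received usual care until then. That is, for each $j$, the interventional quantities in Assumption 2 are also known conditionally on the factual history at $t_j$. Put $t_{J+1}=T+1$, and call $\{t_j,\dots,t_{j+1}-1\}$ block $j$.

Let $\beta_j(x)$ and $f_j(z)$ be the parts of $\beta(x)$ and $f(z)$ contributed by individuals whose first disagreement falls in block $j$. They are identified by subtracting the contribution of those who agree before $t_{j+1}$ from that of those who agree before $t_j$. Conversely, these functions and Assumption 2 determine all the available information.

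Let $v_j$ be obtained from $f_j$ by ordinary backward induction, minimizing over treatments and averaging over $p$. Run the recursion of Section 3.2 on each block, from last to first, with $\beta_j$ in place of $\beta$. Write $w_j$ for the resulting $w$ at time $t_j$. Step 1 is now applied at the histories $(h,a)$ that end with the last treatment of the block, using
$$f=v_j(h,a),\qquad o=\int w_{j+1}(h,a,l)\,p(\mathrm dl\mid h,a),\qquad m=f+o.$$
In the last block, $o$ keeps its original meaning.

Individuals not overridden before $t_j$ follow the panel regime of block $j$. Those overridden in block $j$ follow, after that block, the conventional rule that attains $v_j$.

**Proposition 4 (Staggered entry).** Proposition 2 holds for this regime, with $V^*=1-\mathbb E\{w_1(L_1)\}$ and with $\mathcal P$ restricted to the laws that reproduce the additional information.

The proof is in Appendix C. If entry is possible at every time, each step takes the closed form (7). If treatments are also binary, the regime is deterministic and is an initiation regime in the sense of Laurendeau et al. (2026). Their optimal initiation regime is identified by this design and is at least as good as ours. It is therefore maximin among all regimes, including those that continue to use intentions after an override.

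## 6. Examples

**Example 1 (Three treatments).** Suppose there are no covariates, and that $P(A=a)=1/3$ and $\mathbb E(Y\mid A=a)=0.4$ for $a=1,2,3$. A trial finds $\mathbb E(Y^a)=0.7,\ 0.7,\ 0.5$. Then $f=(0.1,0.1,0.3)$, and (7) gives $w=\min(0.6,\ 0.3,\ 0.2,\ 0.25)=0.2$.

The panel regime interchanges treatments 1 and 2, and tosses a coin between them when the human proposes treatment 3. It guarantees $0.80$. The human, the conventional optimal regime and the contrarian regime achieve $0.40$, $0.70$ and $0.75$.

**Example 2 (Two decisions).** A patient has an unrecorded type $U\sim\mathrm{Bernoulli}(1/2)$, and responds to the first treatment ($L_2=1$) exactly when $a_1=U$. Non-responders die. Responders survive with probability $0.9$ if $a_2=1$ and $0.4$ if $a_2=0$. Clinicians choose $A_1=U$ with probability $0.9$, but choose $A_2=1$ with probability only $0.2$, independently of everything else.

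Usual care and $g_{\mathrm{opt}}$ both give survival $0.45$. An analyst who knows only the trial and observational laws obtains the following values, for either $a_1$.

| History | $\beta$ | $W$ | $\rho(0)$ | $c$ | $w$ |
|---|---|---|---|---|---|
| $(a_1,L_2=1)$ | 0.1 | 0.45 | 0.1 | $(0.082,0.1,0.1,\dots)$ | 0.1 |
| $(a_1,L_2=0)$ | 0.9 | 0.1 | 1 | $(0.9,1,1,\dots)$ | 0.1 |
| Baseline | 0 | 0.2 | 0.55 | $(0,0.2,0.2,\dots)$ | 0.2 |

The panel regime defers at the first decision and assigns $a_2=1$ to responders. It guarantees survival $0.80$, and its true value is $0.81$.

The gain can be arbitrarily close to one. Let $U$ be uniform on $K_1$ types, let responders survive exactly when $a_2=1$, and let clinicians always choose $A_1=U$ and $A_2=0$. Then $\mathbb E(Y)=0$ and $V_P(g_{\mathrm{opt}})=1/K_1$, whereas $V^*=1$.

## 7. Future directions

Our sharpness statements concern the information in Assumption 2. For a binary outcome, this is everything that the trial and the observational study reveal. For other outcomes, a trial reveals distributions as well as means. The guarantees remain valid, but using those distributions could improve them. The same is true of additional restrictions, such as those of an instrumental variable model.

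We have not studied efficient estimation of $V^*$. As in the binary case, the guarantees also require that humans form their intentions after deployment as they did in the observed data.

## Appendix

### A. Proof of Proposition 2

Part (i) follows from Lemma 1 and a telescoping argument. For part (ii), we construct a compatible law in which a fraction $w(L_1)$ of individuals has the worst outcome under every treatment sequence. Lemmas 2–4 use only that the inputs $f$, $o$ and $\beta$ are bounded and nonnegative, with $m=f+o$.

#### A.1 Properties of the recursion

Fix $h$ and write $e_\infty=\lim_ie_i=\min_au(h,a)$. At $k=\infty$, interpret $(S_k-\gamma)/(k-1)$ as $e_\infty$. For $0\le\gamma\le e_1$, the function $\rho$ is nonincreasing and
$$e_2\le\rho(\gamma)\le e_\infty.$$
It follows by induction that each sequence $c$ is nonnegative and nondecreasing, and that $c(h_t)$ is constant after its first $K_t\cdots K_T$ terms. Moreover, $u(h)=\min\{\rho(0),\beta+W\}$.

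For $0\le y\le e_\infty$, put
$$\psi(y)=\sum_i(y-e_i)^+=\max_{k\ge0}(ky-S_k).$$

**Lemma 2.** Let $0\le\gamma\le e_1$ and $k_\gamma=\#\{i:e_i\le\rho(\gamma)\}$.

(i) For $0\le y\le e_\infty$, we have $y\le\rho(\gamma)$ if and only if $\psi(y)\le(y-\gamma)^+$.

(ii) The number $k_\gamma$ belongs to $\{2,\dots,N,\infty\}$ and attains the infimum that defines $\rho(\gamma)$.

*Proof.* The inequality $y\le\rho(\gamma)$ says that $ky-S_k\le y-\gamma$ for all $k\ge2$. The terms $k=0,1$ never exceed $(y-\gamma)^+$, and $y>\rho(\gamma)$ implies $y>\gamma$. This proves (i).

If $\rho(\gamma)=e_\infty$, then $k_\gamma=\infty$ and (ii) holds. Otherwise $2\le k_\gamma\le N$, and the infimum is attained at a finite $k$. Hence $\max_{k\ge2}\{k\rho(\gamma)-S_k\}=\rho(\gamma)-\gamma$. This maximum is attained at $k_\gamma$, which proves (ii). ∎

For $0\le y\le u(x)$, put $\varphi_x(y)=\sum_i\{y-c_i(x)\}^+$, and define the convex set
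$$Z(x)=\big\{(y,s):0\le y\le u(x),\ \ \varphi_x(y)\le s\le\min\{y,w(x)\}\big\}.$$
In the construction below, $y$ is the probability of having the worst outcome under every sequence, and $s$ is the part of this probability contributed by those who agree.

**Lemma 3.**

(i) At every history, $0\le w\le u$, and $\varphi_x(y)\le\min(y,w)$ for $0\le y\le u$. In particular, $Z(x)$ contains $(0,0)$, $(w,w)$ and $(u,w)$.

(ii) If $(y,s)\in Z(h)$, then $y-s\le\beta(h)$, and $s=\sum_as_a$ for some $s_a$ with $(y,s_a)\in Z(h,a)$.

(iii) If $(h,a)$ is not complete, every point of $Z(h,a)$ is the $p$-average of points of the sets $Z(h,a,l)$.

The decompositions in (ii) and (iii) can be chosen measurably.

*Proof.* We use backward induction. At a complete history, $\varphi_z(y)=(y-f)^+$ on $[0,m]$, so (i) holds.

*Averaging step.* Put $c_0=0$. Write $y\in[0,u(h,a)]$ as $(1-\theta)c_i(h,a)+\theta c_{i+1}(h,a)$, with $0\le i\le N$ and $0\le\theta\le1$. Define $y(l)$ by the same combination of $c_i(h,a,l)$ and $c_{i+1}(h,a,l)$. Then $y(l)$ averages to $y$, and
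$$\varphi_{h,a,l}\{y(l)\}=i\,y(l)-C_i(h,a,l)$$
averages to $\varphi_{h,a}(y)$. Averaging the inductive inequalities proves (i). We have also decomposed the lower boundary of $Z(h,a)$.

The upper boundary joins $(0,0)$, $(w,w)$ and $(u,w)$. Each of these is the average of the corresponding points of the sets $Z(h,a,l)$. Convexity now gives (iii).

*Decision step.* Let $\gamma=c_1(h)$ and $0\le y\le u(h)$. By (5),
$$\varphi_h(y)=(y-\gamma)^++\sum_{i\ge2}\big[y-\max\{e_i,\rho(\gamma)\}\big]^+.$$
For $y\le\rho(\gamma)$, this equals $(y-\gamma)^+$. For $y>\rho(\gamma)$, it equals $\psi(y)$, because $k_\gamma$ is then finite and $\gamma+(k_\gamma-1)\rho(\gamma)=S_{k_\gamma}$. By Lemma 2(i), and since $\psi(y)\ge(y-e_1)^+$,
$$\varphi_h(y)=\max\{\psi(y),(y-\gamma)^+\}=\max\{\psi(y),\,y-\beta\}.\tag{8}$$
The inductive hypothesis gives
$$\psi(y)=\sum_a\varphi_{h,a}(y)\le W\qquad(0\le y\le e_\infty).\tag{9}$$
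For $y\le u(h)$, we also have $\psi(y)\le y$ by Lemma 2(i), and $y-\beta\le W$. Thus $\varphi_h(y)\le\min(y,W)=\min\{y,w(h)\}$. The inequality $w(h)\le u(h)$ is clear, so (i) holds.

If $(y,s)\in Z(h)$, then (8) gives $y-s\le\beta$ and
$$\sum_a\varphi_{h,a}(y)\le s\le\min(y,W)\le\sum_a\min\{y,w(h,a)\}.$$
Interpolating linearly between the terms of the two sums proves (ii). All choices involve a finite search followed by linear interpolation, so they are measurable. ∎

**Lemma 4.** For each of the three kinds of pair $(q,d)$, some move has cost (6) at most $\Phi_h(q,d)$.

*Proof.* Regard taking over as a panel of size $\infty$. Deferring costs $\beta q+dW$, and a panel of size $k$ costs
$$\beta\Big(q-\frac{dk}{k-1}\Big)^++\frac{dS_k}{k-1}.\tag{10}$$
If $q=0$ or $q=d$, a panel of size $k_0$ costs $d\rho(0)$. The cheaper of this move and deferring costs $d\,w(h)$ or $d\,u(h)$, respectively. If $(q,d)=(\lambda,0)$, the cheaper of continuing and deferring costs $\lambda\min(e_1,\beta)=\lambda C_1(h)$.

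Now let $(q,d)=(\lambda n,\lambda(n-1))$ with $n\ge2$. The cost (10) is $dS_k/(k-1)$ for $k\le n$, and $\lambda\beta+d(S_k-\beta)/(k-1)$ for $k\ge n$.

Suppose first that $y_0:=\beta+W<\rho(0)$. By (9),
$$y_0-e_1\le\psi(y_0)\le W=y_0-\beta.$$
Hence $\beta\le e_1$, and Lemma 2(i) gives $y_0\le\rho(\beta)$. So $c(h)=(\beta,y_0,y_0,\dots)$, and deferring costs $\lambda C_n(h)$.

Suppose instead that $\beta+W\ge\rho(0)$, and put $\gamma=c_1(h)$. Then $c_i(h)$ equals $\rho(\gamma)$ for $2\le i\le k_\gamma$, equals $e_i$ for $k_\gamma<i\le k_0$, and equals $\rho(0)$ for $i>k_0$. By Lemma 2(ii), the following panel costs exactly $\lambda C_n(h)$ in each case.

* If $n\ge k_0$, then $C_n=(n-1)\rho(0)$. Take size $k_0$.
* If $k_\gamma\le n\le k_0$, then $C_n=S_n$. Take size $n$.
* If $n<k_\gamma$ and $\gamma=\beta$, then $C_n=\beta+(n-1)\rho(\beta)$. Take size $k_\gamma$.
* If $n<k_\gamma$ and $\gamma=e_1$, then $\rho(\gamma)=e_2=\dots=e_n$, so $C_n=S_n$. Take size $n$. ∎

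#### A.2 Proof of part (i)

Evaluate the potentials along the budget of Definition 2. The potential is $w(l_1)$ at baseline and $qf+do$ at a complete history. At an incomplete history $(h,a)$, it is the $p$-average of its successors. By Lemma 4,
$$\beta(h)\{q(h)-Q(h)\}^++\sum_a\Phi_{h,a}\le\Phi_h.$$
Integrating against $\nu$ and summing over time gives $B(q)\le\mathbb E\{w(L_1)\}$. Lemma 1 completes the proof. ∎

#### A.3 Proof of part (ii)

Start from $y(l_1)=s(l_1)=w(l_1)$ and apply Lemma 3 forwards. This gives $(y(x),s(x))\in Z(x)$ at every history, with
$$y(h,a)=y(h),\qquad s(h)=\sum_as(h,a),\qquad(y,s)(h,a)=\int(y,s)(h,a,l)\,p(\mathrm dl\mid h,a).\tag{11}$$
At complete histories, $s\le o$ and $y-s\le f$. Define
$$\mu_1^{=}=s,\qquad\mu_1^{\ne}=y-s,\qquad\mu_0^{=}=\alpha-s,\qquad\mu_0^{\ne}=\beta-(y-s).$$

All four functions are nonnegative. For the first two, this follows from the definition of $Z$. For $\mu_0^=$, it holds at complete histories by (3), and propagates backwards by (2) and (11). For $\mu_0^{\ne}$, it holds at complete histories by (3), at each $h$ by Lemma 3(ii), and elsewhere by averaging.

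*Covariates and natural values.* Draw $L_1$ from its known law, and then $U\sim\mathrm{Bernoulli}\{w(L_1)\}$. Generate the remaining variables down the tree of treatment sequences, with fresh randomness for each draw.

* At $h$ on an agreeing branch, draw the natural value $b$ with probability $\mu_U^=(h,b)/\mu_U^=(h)$. On a disagreeing branch, use a fixed natural value.
* At an incomplete $(h,a)$, let $\star\in\{=,\ne\}$ record whether the branch agrees. Draw the next covariate from
$$\frac{\mu_U^\star(h,a,l)}{\mu_U^\star(h,a)}\,p(\mathrm dl\mid h,a).$$

These are probability distributions by (2) and (11), and zero denominators are reached with probability zero. The same equations give
$$\mu_i^{\ne}(h,a)=\mu_i^{\ne}(h)+\sum_{b\ne a}\mu_i^=(h,b).$$
By induction, $\mu_i^\star(x)$ is the $\nu$-density of the potential history jointly with $U=i$ and agreement status $\star$. The four functions sum to one, so the interventional covariate laws are reproduced. Since $\mu_0^=+\mu_1^==\alpha$, so is the law of $(\bar L,\bar A)$.

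*Outcomes.* If $U=1$, set $D^{\bar a}=1$ for all $\bar a$. If $U=0$, let $D^{\bar a}$ be Bernoulli with mean
$$\frac{o-s}{\alpha-s}\ \text{ on an agreeing branch},\qquad\frac{f-(y-s)}{\beta-(y-s)}\ \text{ on a disagreeing branch}.$$
These means lie in $[0,1]$ by (3), and they reproduce $o$ and $f$. Every regime has expected loss at least $P(U=1)=\mathbb E\{w(L_1)\}$. For binary $Y$, this law is the required $P^*$.

For general $Y$, replace $D^{\bar a}$ on the event $\bar A=\bar a$ by a fresh draw from the observed conditional law of $D$ given $(\bar L,\bar A)$. This reproduces the whole observational law and preserves the conditional mean $o/\alpha$. On that event, $r_g^{\bar a}$ is a function of $(\bar L,\bar A)$. By (1), the value of every regime is unchanged. ∎

### B. Proof of Proposition 3

Since $g^\circ$ has value $V^\circ$ under every compatible law, it suffices to find one such law under which no regime does better.

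Let $v$ be obtained from $m$ by ordinary backward induction. Let $O(l_1)$ and $F(l_1)$ be the $\nu$-integrals of $o$ and $f$ given $l_1$. The conditional loss of $g^\circ$ is
$$w^\circ(l_1)=\min\{O(l_1),\ v(l_1),\ F(l_1)/(N-1)\}.$$
Define
$$y(l_1)=w^\circ(l_1),\qquad y(h,a)=y(h),\qquad y(h,a,l)=y(h)+v(h,a,l)-v(h,a).$$
Then $y\le v$ at every history, so $y-f\le o$ at complete histories. Given $l_1$, the integrals of $y-f$ and $o$ satisfy $Nw^\circ-F\le w^\circ\le O$. Some convex combination $s$ of these two functions, with weight depending on $l_1$, therefore has integral $w^\circ$.

Extend $s$ backwards by sums and averages. Then (11) holds, $s(l_1)=y(l_1)$, and $s\le o$ and $y-s\le f$ at complete histories. The functions $y$ and $s$ are integrable, but may be negative.

Generate covariates and natural values as in Section A.3, using a single type with $\mu^==\alpha$ and $\mu^{\ne}=\beta$. Along each branch, define a process $G$ that starts at $w^\circ(L_1)$.

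* When natural value $b$ is drawn at $h$ on an agreeing branch, set $G=s(h,b)/\alpha(h,b)$, whichever treatment is assigned.
* When a covariate $l$ is drawn, add the change from $(h,a)$ to $(h,a,l)$ in $s/\alpha$ if the branch agrees, and in $(y-s)/\beta$ if it does not.

Assumption 3 makes these ratios well defined. They are integrable because each denominator is the density of the event on which the ratio is used. Each update has conditional mean zero, by (2) and (11). Thus $G$ is a martingale under every regime.

Given the potential history $x$, the mean of $G$ is $s/\alpha$ among those who agree and $(y-s)/\beta$ among those who disagree. The first statement is immediate. The second follows by induction. At a decision, use
$$(y-s)(h,a)=(y-s)(h)+\sum_{b\ne a}s(h,b).$$
At a covariate draw, use that the draw is independent of past natural values, given the history and disagreement.

At complete histories, set $D^{\bar a}=G+(o-s)/\alpha$ on agreeing branches and $D^{\bar a}=G+(f-y+s)/\beta$ on the others. This reproduces $o$ and $f$. Since $D^{\bar a}\ge G$, every regime has expected loss at least $\mathbb E\{w^\circ(L_1)\}$. Finally, redraw the factual outcome as in Section A.3. ∎

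### C. Proof of Proposition 4

*The guarantee.* We show by backward induction on $j$ that, when the regime of block $j$ is started at $h$, the individuals who agree with $h$ contribute loss at most $w_j(h)$.

Repeat the proof of Lemma 1 within the block. Write-offs cost at most $\beta_j(q-Q)^+$. At the end of the block, the other overridden individuals have weight at most $q$, and their conventional continuation contributes at most $qv_j$. Those not overridden have weight $d$. They contribute at most $d\int w_{j+1}\,\mathrm dp$ by induction, or $do$ in the last block. The telescoping argument of Section A.2 bounds the total by $w_j(h)$.

*Sharpness.* Suppose that $0\le s(h)\le w_j(h)$ at time $t_j$, starting with $s=w_1$. By convexity, $(s,s)$ belongs to the set $Z(h)$ of block $j$. Lemma 3 extends it to functions $(y,s)$ throughout the block. Put $r_j=y-s$ there, and $r_j=0$ before the block.

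At the end of the block, $r_j\le v_j$. Also $s\le\int w_{j+1}\,\mathrm dp$, or $s\le o$ if $j=J$. If $j<J$, distribute $s$ over the next covariate in proportion to $w_{j+1}$, which starts the next block. Extend $r_j$ beyond block $j$ by
$$r_j(h,a)=r_j(h),\qquad r_j(h,a,l)=r_j(h,a)\frac{v_j(h,a,l)}{v_j(h,a)},$$
with $0/0=0$. This preserves $r_j\le v_j$.

Beyond the block, $\beta_j$ is unchanged by decisions and is preserved by averaging. Since $f_j\le\beta_j$, we have $v_j\le\beta_j$ there. Together with Lemma 3(ii), this gives $0\le r_j\le\beta_j$ at every history. At complete histories, $r_j\le f_j$ and $s\le o$. As before, $s\le\alpha$ everywhere.

Now repeat Section A.3, letting the status of a branch record the block of its first disagreement. For agreement, use densities $s$ when $U=1$ and $\alpha-s$ when $U=0$. For status $j$, use $r_j$ and $\beta_j-r_j$, and give the Bernoulli loss mean $(f_j-r_j)/(\beta_j-r_j)$ when $U=0$. The same induction shows that the resulting law reproduces $\alpha$, $o$, and every $\beta_j$ and $f_j$. Every regime has expected loss at least $\mathbb E\{w_1(L_1)\}$, and redrawing the factual outcome leaves these losses unchanged. ∎

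### D. Proof of Proposition 1

*Lower bound.* Label treatments as in Section 4, and take no covariates. Let the natural sequence $\bar A$ be uniform and unaffected by treatment. For each nonzero sequence $\xi$, let $P_\xi$ have $Y^{\bar a}=I(\bar a=\bar A+\xi)$.

All these laws have $Y=0$ and $\mathbb E(Y^{\bar a})=1/N$, and all have superoptimal value one. For any regime, the joint law of the natural and assigned sequences does not depend on $\xi$. Hence $\sum_\xi V_{P_\xi}(g)\le1$, and $V_{P_\xi}(g)\le1/(N-1)$ for some $\xi$.

*Upper bound.* Corollary 2 covers $N=2$. For $N\ge3$, put
$$\theta=\frac1{N-1},\qquad\mathcal F_t=\sigma(\bar L_t,\bar A_t),\qquad X=\mathbb E(Y\mid\mathcal F_T),\qquad M_t=(K_t-1)\prod_{i>t}K_i,$$
so that $\sum_tM_t=N-1$. Define backwards
$$\kappa_T=\frac{I(X\le1/2)}{M_T},\qquad\kappa_t=\frac{\mathbb E(\kappa_{t+1}\mid\mathcal F_t)}{1+M_t\,\mathbb E(\kappa_{t+1}\mid\mathcal F_t)}.$$
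Let $\tilde g$ make its first override at time $t$ with hazard $M_t\kappa_t$. It then chooses uniformly among the other treatments, and uniformly among all treatments at later times.

Put $\omega_t=\prod_{i<t}(1-M_i\kappa_i)$. Each sequence whose first disagreement is at time $t$ is assigned with probability $\pi_t=\omega_t\kappa_t$. The recursion makes $\pi_t$ a martingale. Also,
$$\sum_tM_t\pi_t+\omega_{T+1}=1,\qquad\omega_{T+1}=\omega_TI(X>1/2).$$

It suffices to compare $\tilde g$ with a deterministic regime $g$. Its first override time $\tau$ is an $\mathcal F_t$-stopping time, with $\tau=\infty$ if it never overrides. Optional stopping gives $\mathbb E(\pi_{\tau\wedge T})=\theta\{1-\mathbb E(\omega_{T+1})\}$. Therefore
$$\begin{aligned}V_P(g)-V_P(\tilde g)&\le\mathbb E\{(1-\pi_\tau)I(\tau\le T)+XI(\tau=\infty)-\omega_{T+1}X\}\\&\le1-\theta+\mathbb E\{(X+\pi_T-1)^+-\omega_{T+1}(X-\theta)\}.\end{aligned}$$
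It remains to show that the last expectation is nonpositive.

If $K_T\ge3$, then $X+\pi_T\le1$ and $\theta\le1/2$, which suffices.

If $K_T=2$, then $T\ge2$, $\theta\le1/3$ and $M_{T-1}\ge2$. With $\eta=P(X\le1/2\mid\mathcal F_{T-1})$, we have $\omega_T\le1/(1+2\eta)$. The conditional expectation given $\mathcal F_{T-1}$ is then at most
$$\eta\big(\omega_T-\tfrac12\big)^+-\tfrac16(1-\eta)\omega_T\le\omega_T\Big\{\eta\big(\tfrac12-\eta\big)^+-\tfrac16(1-\eta)\Big\}\le0.$$
For the last inequality, when $\eta\le1/2$ the first term in braces is at most $1/16$ and the second is at least $1/12$. When $\eta>1/2$, the first term vanishes. ∎
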